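\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\her}[1]{H_{{#1}^+}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\ZFCm}{\mathrm{ZFC}^-}

\begin{document}
\title{Iterable cardinals without sharps or covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gitman and Welch proved that the $\alpha$-iterable cardinals are
downward absolute to $L$ for $\alpha<\omega_1^L$, and that they form a
strict hierarchy for $\alpha\leq\omega_1$. We derive both theorems
from one short transfer argument. It needs no case distinction on
$0^\#$, no Silver indiscernibles, and no covering. Commuting systems
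of embeddings are replaced by a criterion for iterability that
mentions only maps defined on the original model.
\end{abstract}
\maketitle

\section{Introduction}

Below a measurable cardinal, a large cardinal property of $\kappa$ can
often be expressed by asking for ultrafilters on transitive models of
size $\kappa$. If such an ultrafilter is \emph{weakly amenable}, then
its ultrapower carries another one, and the construction can be
repeated until an ill-founded model appears. Kunen showed in
\cite{kunen} that this never happens when every countable subfamily of
the ultrafilter has nonempty intersection. Gitman's
$\alpha$-\emph{iterable} cardinals \cite{gitman} are obtained by asking
only that the construction survive for $\alpha$ steps.

Gitman and Welch proved the two basic theorems about these cardinals
in \cite{gw}. If $\alpha<\omega_1^L$, then every $\alpha$-iterable
cardinal is $\alpha$-iterable in $L$ (their Theorem 3.12). If
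$\beta<\alpha\leq\omega_1$, then every $\alpha$-iterable cardinal is a
limit of $\beta$-iterable cardinals (their Theorem 4.1). Their proof
of the first theorem has two cases. When $0^\#$ exists, they obtain
embeddings by shifting Silver indiscernibles. When it does not, they
use that $L$ computes the successor of a weakly compact cardinal
correctly. In each case they build a tree of approximations to a
commuting system of embeddings, one for each pair of stages of the
iteration, and copy the iteration of a new ultrafilter into the system
given by a branch. The second theorem adapts this argument. Holy and
Schlicht used the same two cases to show that $\omega$-Ramsey
cardinals are downward absolute to $L$ \cite[Theorem 7.4]{hs}.

We make two simplifications. The first is that there is no need to
know how $L$ computes $\kappa^+$. If $M_1$ is the ultrapower of $M$,
then every ordinal below the successor of $\kappa$ in $L^{M_1}$ is
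coded by a subset of $\kappa$ in $M_1$, and therefore belongs to $M$.
This is all the argument requires, so the two cases disappear. The
second is that the $\xi^{\text{th}}$ iterate of $M$ by $U$ is
well-founded as soon as there is a single $\Delta_0$-preserving map $h$
on $M$ for which $\bigcap_{X\in U}h(X)$ has order type at least $\xi$.
So we never have to approximate the intermediate models, their
ultrafilters, or the embeddings between them.

The remaining ingredients are inherited. The idea of approximating an
ultrafilter along an elementary $\omega$-chain and appealing to the
absoluteness of well-foundedness is that of \cite{gw}. Absoluteness
arguments of this kind go back to Silver's work on Erd\H{o}s cardinals
in $L$ \cite{silver}. The criterion for iterability is a variant of the
classical realization argument for countably complete ultrafilters
(see \cite{kunen} and \cite[\S19]{kanamori}), and it takes the place of
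\cite[Lemma 3.8]{gw}.

In Section \ref{sec:prelim}, we collect the standard facts that we
need. In Section \ref{sec:L}, we prove the transfer theorem and apply
it to $L$. In Section \ref{sec:hierarchy}, we apply it to an iterate
of $M$ and obtain the hierarchy. No result of \cite{gw} is assumed. We
do not treat the results of that paper on remarkable cardinals, the
core model, or virtually Ramsey cardinals.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix the notation for iterated ultrapowers and
record an absoluteness lemma. As usual, $\ZFCm$ is set theory without
Power Set, formulated with Collection and the well-ordering principle.
Throughout, $\kappa$ is an uncountable cardinal. For a transitive
$N\models\ZFCm$, we write $\her{\kappa}^N$ for the collection of sets
that have hereditary size at most $\kappa$ in $N$. It need not be an
element of $N$.

A \emph{weak $\kappa$-model} is a transitive $M\models\ZFCm$ with
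$\kappa\in M$ and $|M|=\kappa$. An $M$-\emph{ultrafilter} on $\kappa$
is a set $U\subseteq M$ that $\la M,\in,U\ra$ believes to be a
nonprincipal, $\kappa$-complete, normal ultrafilter on $\kappa$. It is
\emph{weakly amenable} if $U\cap x\in M$ whenever $x\in M$ has size at
most $\kappa$ in $M$.

The iteration of a weakly amenable $U$ starts from $M_0=M$ and $U_0=U$.
It produces models $M_\xi$, ultrafilters $U_\xi$ and commuting
elementary maps $j_{\eta\xi}:M_\eta\to M_\xi$. We write
$j_\xi=j_{0\xi}$ and $\kappa_\xi=j_\xi(\kappa)$, so $j_0$ is the
identity. The model $M_{\xi+1}$ is the ultrapower of $M_\xi$ by
$U_\xi$, formed with functions in $M_\xi$, and
\[
U_{\xi+1}=\{[f]\mid \{i<\kappa_\xi\mid f(i)\in U_\xi\}\in U_\xi\}.
\]
At a limit stage, $M_\xi$ is the direct limit and
$U_\xi=\bigcup_{\eta<\xi}j_{\eta\xi}[U_\eta]$. Well-founded models are
identified with their transitive collapses, and the iteration stops at
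the first ill-founded one.

\begin{definition}
An $M$-ultrafilter is $0$-\emph{good} if it has a well-founded
ultrapower. For $\alpha\geq1$, it is $\alpha$-\emph{good} if it is
weakly amenable and $M_\xi$ is well-founded for all $\xi<1+\alpha$. The
cardinal $\kappa$ is $\alpha$-\emph{iterable} if each
$A\subseteq\kappa$ is an element of a weak $\kappa$-model carrying an
$\alpha$-good ultrafilter on $\kappa$.
\end{definition}

This is the indexing of \cite{gw}: an $n$-good ultrafilter has a
well-founded $M_n$, and an $(\omega+1)$-good one has a well-founded
$M_\omega$. The following facts are due to Kunen \cite{kunen}; see
\cite[\S19]{kanamori}.

\begin{proposition}\label{prop:iteration}
Suppose $U$ is weakly amenable, $\eta<\xi$, and $M_\xi$ is well-founded.
\begin{itemize}
\item[(1)] $U_\xi$ is a weakly amenable $M_\xi$-ultrafilter on
$\kappa_\xi$, and $j_{\eta\xi}[U_\eta]\subseteq U_\xi$.
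\item[(2)] The critical point of $j_{\eta\xi}$ is $\kappa_\eta$, and a
set $X\subseteq\kappa_\eta$ in $M_\eta$ belongs to $U_\eta$ exactly
when $\kappa_\eta\in j_{\eta\xi}(X)$.
\item[(3)] $M_\eta$ and $M_\xi$ have the same subsets of $\kappa_\eta$.
\end{itemize}
\end{proposition}

We will also use three familiar observations.

\begin{remark}\label{rem:basic}$\,$
\begin{itemize}
\item[(1)] Sets of hereditary size at most $\kappa$ are coded by subsets
of $\kappa$, and transitive models of $\ZFCm$ can decode them. So the
definition of $\alpha$-iterability applies to every
$A\in\her{\kappa}$. For the same reason,
$\her{\kappa_\eta}^{M_\eta}=\her{\kappa_\eta}^{M_\xi}$ in Proposition
\ref{prop:iteration}.
\item[(2)] Suppose $j$ is an elementary embedding of $M$ into a
transitive model that fixes all $i<\kappa$, and $F\in M$ maps $\kappa$
onto $m$. Then
\[
j\restrict m=\{\la F(i),j(F)(i)\ra\mid i<\kappa\}.
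\]
So any transitive model of $\ZFCm$ containing $F$ and $j(F)$ contains
$j\restrict m$. If $j$ is the ultrapower map by $U$, then it also
contains $U\cap m=\{X\in m\mid X\subseteq\kappa,\ \kappa\in j(X)\}$.
\item[(3)] If $m\subseteq M$ is a weak $\kappa$-model and $U$ is an
$M$-ultrafilter, then $U\cap m$ is an $m$-ultrafilter. If $U$ is
$0$-good, then so is $U\cap m$, since $[f]_{U\cap m}\mapsto[f]_U$
preserves membership.
\end{itemize}
\end{remark}

The next lemma is the usual tree argument. It says that countably many
unknowns, subject to conditions that each mention finitely many of
them, can be solved for in an inner model if they can be solved for at
all.

\begin{lemma}\label{le:silver}
Suppose $W$ is a transitive model of $\ZFCm$, the sets $I$ and $D$ are
in $W$, and $I$ is countably infinite in $W$. Let $\Phi\in W$ be a set
of finite partial functions from $I$ to $D$. If some $g:I\to D$ extends
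no member of $\Phi$, then there is such a function in $W$.
\end{lemma}
\begin{proof}
In $W$, enumerate $I$ as $\{i_n\mid n<\omega\}$ and form the tree of all
functions $\{i_k\mid k<n\}\to D$, for $n<\omega$, that extend no member
of $\Phi$. Since $g$ gives an infinite branch, the tree has no rank
function, and in particular none in $W$. So it has an infinite branch
in $W$. The union of this branch is as required.
\end{proof}

\section{Transferring $\alpha$-iterability to $L$}\label{sec:L}

In this section, we show that an $\alpha$-good ultrafilter can be
traded for one in any model that contains enough small pieces of its
iteration. We then check that $L$ is such a model. We start with the
criterion for iterability.

Call a function $h$ on a model $M$ \emph{$\Delta_0$-preserving} if for
all $\Delta_0$ formulas $\varphi$ and all $x_1,\ldots,x_n\in M$, we have
$M\models\varphi(x_1,\ldots,x_n)$ exactly when
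$\varphi(h(x_1),\ldots,h(x_n))$ is true. A model that has such a
function is well-founded.

\begin{lemma}\label{le:realize}
Suppose $M$ is a weak $\kappa$-model, $U$ is a weakly amenable
$M$-ultrafilter on $\kappa$, and $h$ is a $\Delta_0$-preserving function
on $M$. If there is an increasing sequence $\la\nu_\rho\mid\rho<\xi\ra$
of ordinals in $\bigcap_{X\in U}h(X)$, then $M_\eta$ is well-founded for
all $\eta\leq\xi$.
\end{lemma}
\begin{proof}
By recursion on $\eta\leq\xi$, we define $\Delta_0$-preserving functions
$h_\eta$ on $M_\eta$ such that $h_\eta\circ j_{\zeta\eta}=h_\zeta$ for
$\zeta<\eta$, and
\begin{equation}\tag{$*$}
\nu_\rho\in h_\eta(X)\quad\text{whenever }X\in U_\eta
\text{ and }\eta\leq\rho<\xi.
\end{equation}
Let $h_0=h$. At a limit stage, commutativity determines $h_\eta$, and
its properties are inherited from the earlier stages. At a successor
stage, let
\[
h_{\eta+1}([f])=h_\eta(f)(\nu_\eta).
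\]
Suppose $M_{\eta+1}\models\varphi([f_1],\ldots,[f_n])$, where $\varphi$
is $\Delta_0$. By \L o\'s's theorem, there is $X\in U_\eta$ with
$\forall i\in X\,\varphi(f_1(i),\ldots,f_n(i))$. This statement is
$\Delta_0$ and $\nu_\eta\in h_\eta(X)$, so
$\varphi(h_\eta(f_1)(\nu_\eta),\ldots,h_\eta(f_n)(\nu_\eta))$ holds.
Since this applies to equality and to negations, $h_{\eta+1}$ is well
defined and $\Delta_0$-preserving. Taking $f$ constant gives
commutativity.

To verify $(*)$, fix $[f]\in U_{\eta+1}$. By weak amenability, we may
change $f$ on a null set so that all its values are in $U_\eta$. The
diagonal intersection $Y$ of these values is in $U_\eta$ and satisfies
the $\Delta_0$ statement
\[
\forall y\in Y\ \forall i\in y\ \ y\in f(i).
\]
If $\eta<\rho<\xi$, then $\nu_\rho\in h_\eta(Y)$ and
$\nu_\eta\in\nu_\rho$. Hence
$\nu_\rho\in h_\eta(f)(\nu_\eta)=h_{\eta+1}([f])$.
\end{proof}

Next, we cut the hypothesis of Lemma \ref{le:realize} into countably
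many pieces of size $\kappa$.

\begin{definition}\label{def:ladder}
Let $1\leq\alpha<\omega_1$. An $\alpha$-\emph{ladder} on $\kappa$ is a
family of \emph{entries} $m_k$, $u_k$, $h^\xi_k$, $\nu_\xi$, indexed by
$k<\omega$ and $\xi<1+\alpha$, such that:
\begin{itemize}
\item[(1)] $m_k$ is a transitive model of $\ZFCm$ containing $\kappa$,
and $u_k$ is an $m_k$-ultrafilter on $\kappa$;
\item[(2)] $m_k\prec m_{k+1}$ and $u_k\subseteq u_{k+1}$, and $m_{k+1}$
has as elements $m_k$, $u_k$ and a map from $\kappa$ onto $m_k$;
\item[(3)] $h^\xi_k$ is a $\Delta_0$-preserving function on $m_k$, and
$h^\xi_k\subseteq h^\xi_{k+1}$;
\item[(4)] the $\nu_\xi$ are ordinals, and if $\eta<\xi$, then
$\nu_\eta<\nu_\xi$ and $\nu_\eta\in h^\xi_k(X)$ for all $X\in u_k$.
\end{itemize}
\end{definition}

Each instance of these conditions mentions finitely many entries, and
is absolute for transitive models of $\ZFCm$.

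\begin{lemma}\label{le:ladder}
Given an $\alpha$-ladder on $\kappa$, the union $m=\bigcup_k m_k$ is a
weak $\kappa$-model and $u=\bigcup_k u_k$ is an $\alpha$-good
$m$-ultrafilter.
\end{lemma}
\begin{proof}
As the union of an elementary chain of weak $\kappa$-models, $m$ is a
weak $\kappa$-model. The $u_k$ are increasing ultrafilters, so
$u\cap m_k=u_k$. Every set or sequence in $m$ lies in one of the
transitive models $m_k$, and so $u$ is an $m$-ultrafilter. If
$x\in m_k$, then $u\cap x=u_k\cap x\in m_{k+1}$, so $u$ is weakly
amenable. Finally, for each $\xi<1+\alpha$, Lemma \ref{le:realize}
applies to $\bigcup_k h^\xi_k$ and $\la\nu_\eta\mid\eta<\xi\ra$.
\end{proof}

Neither proof uses Power Set, so Lemma \ref{le:ladder} holds inside
every transitive model of $\ZFCm$. We can now prove the transfer
theorem.

\begin{theorem}\label{th:transfer}
Suppose $1\leq\alpha<\omega_1$, $M$ is a weak $\kappa$-model, and $U$ is
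an $\alpha$-good $M$-ultrafilter on $\kappa$. Let $P\subseteq M_1$ be a
transitive model of $\ZFCm$ containing $\kappa$, and let
$H=\her{\kappa}^P$, so that $H\subseteq\her{\kappa}^{M_1}\subseteq M$.
Let $D\in W$ be transitive models of $\ZFCm$, with $\alpha$ countable in
$W$. Assume that:
\begin{itemize}
\item[(a)] $H\in P$ and $j_1[H]\subseteq P$;
\item[(b)] $j_\xi[H]\subseteq D$ for all $\xi<1+\alpha$.
\end{itemize}
Then for each $A\in H$, the model $W$ satisfies that $A$ is an element
of a weak $\kappa$-model carrying an $\alpha$-good ultrafilter on
$\kappa$.
\end{theorem}
\begin{proof}
Every nonempty $m\in H$ is the range of a function $F\in H$ on
$\kappa$. By (b) and Remark \ref{rem:basic}~(2), each
$j_\xi\restrict m$ is in $D$. By (a) and the same remark, $U\cap m$ is
in $P$, and hence in $H$.

By the L\"owenheim--Skolem theorem in $P$, every element of $H$ belongs
to some $m\prec H$ that includes $\kappa+1$ and has size $\kappa$ in
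$P$. Such an $m$ is a transitive model of $\ZFCm$ and an element of
$H$. Working in $V$, we can therefore choose such models $m_k$ one after
another, with $A\in m_0$ and $m_k,U\cap m_k\in m_{k+1}$. Let
\[
u_k=U\cap m_k,\qquad h^\xi_k=j_\xi\restrict m_k,\qquad
\nu_\xi=\kappa_\xi.
\]
Conditions (1)--(3) of Definition \ref{def:ladder} are immediate. For
(4), if $X\in U$ and $\eta<\xi$, then $j_\eta(X)\in U_\eta$, and so
$\kappa_\eta\in j_\xi(X)$ by Proposition \ref{prop:iteration}. Thus we
have an $\alpha$-ladder with $A\in m_0$. All its entries are in $D$,
because $H=j_0[H]\subseteq D$ and $\kappa_\xi\in j_\xi[H]$.

The entries of an $\alpha$-ladder are indexed by a set $I$ that is
countable in $W$. Let $\Phi$ consist of the finite partial functions
from $I$ to $D$ that violate either an instance of (1)--(4) or the
requirement $A\in m_0$. By absoluteness, $\Phi\in W$. So by Lemma
\ref{le:silver}, there is an $\alpha$-ladder in $W$ with $A\in m_0$.
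Now apply Lemma \ref{le:ladder} in $W$.
\end{proof}

\begin{theorem}[Gitman--Welch]\label{th:L}
Let $\alpha<\omega_1^L$. Every $\alpha$-iterable cardinal is
$\alpha$-iterable in $L$.
\end{theorem}
\begin{proof}
Let $\kappa$ be $\alpha$-iterable and fix $A\subseteq\kappa$ in $L$.
Suppose first that $\alpha\geq1$. Take $\delta<\kappa^+$ with
$A\in L_\delta$, and choose a weak $\kappa$-model $M$ containing
$\delta$ and carrying an $\alpha$-good ultrafilter $U$. Let
$P=L^{M_1}$ and $H=\her{\kappa}^P$, and note that $A\in H$. Since
$\kappa_1>\kappa$ is a cardinal of $P$, the successor
$\gamma=(\kappa^+)^P$ exists. By condensation in $P$, we have
$H=L_\gamma\in P$.

Now $H\subseteq\her{\kappa}^{M_1}\subseteq M$, so every ordinal below
$\gamma$ is in $M$. It follows that $H\subseteq L^M$, and hence by
elementarity
\[
j_\xi[H]\subseteq L^{M_\xi}\qquad\text{for all }\xi<1+\alpha.
\]
So Theorem \ref{th:transfer} applies with $W=L$ and $D=L_\theta$, where
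$\theta$ is a regular cardinal above the heights of these $M_\xi$. It
gives the required model and ultrafilter in $L$.

The case $\alpha=0$ needs no iteration. In $L$, take a weak
$\kappa$-model $m$ containing $A$ and a map $F$ from $\kappa$ onto $m$.
Take $\delta<\kappa^+$ with $F\in L_\delta$, and choose $M$ containing
$\delta$ with a $0$-good ultrafilter $U$ and ultrapower map $j$. Then
$F\in L^M$, and so $j(F)\in L$. By Remark \ref{rem:basic}~(2) and (3),
$U\cap m$ is in $L$ and is a $0$-good $m$-ultrafilter there.
\end{proof}

\section{The strictness of the hierarchy}\label{sec:hierarchy}

In this section, we apply Theorem \ref{th:transfer} with an iterate of
$M$ in the role of $W$. We use the elementary fact that $1$-iterable
cardinals are inaccessible \cite[Section 3]{gitman}.

\begin{theorem}[Gitman--Welch]\label{th:hierarchy}
Let $\beta<\alpha\leq\omega_1$. Every $\alpha$-iterable cardinal is a
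limit of $\beta$-iterable cardinals.
\end{theorem}
\begin{proof}
Let $\kappa$ be $\alpha$-iterable. Since $|V_\kappa|=\kappa$, there is a
weak $\kappa$-model $M$ with $V_\kappa\in M$ carrying an $\alpha$-good
ultrafilter $U$. Let $\lambda=1+\beta$. Then $\lambda<1+\alpha$, so
$W=M_\lambda$ is transitive. We claim that $\kappa$ is $\beta$-iterable
in $W$.

Let $P=M_1$ and $H=\her{\kappa}^P=\her{\kappa}^M=\her{\kappa}^W$. As
$V_\kappa=H_\kappa^M$, the collection $H$ is a definable subset of
$j_1(V_\kappa)=H_{\kappa_1}^P$, and so $H\in P$. Let
$D=j_\lambda(V_\kappa)=H_{\kappa_\lambda}^W$, which is a transitive model
of ZFC in $W$. For $\xi<\lambda$, Remark \ref{rem:basic}~(1) gives
\[
j_\xi[H]\subseteq\her{\kappa_\xi}^{M_\xi}=\her{\kappa_\xi}^W\subseteq D.
\]
Also, $\beta$ is countable in $W$, since $V_\kappa\subseteq W$. So for
$\beta\geq1$ the claim follows from Theorem \ref{th:transfer}, applied
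to the $\beta$-good ultrafilter $U$. If $\beta=0$, then $W=M_1$. In this
case each $A\in H$ belongs to a weak $\kappa$-model $m\prec H$ of $W$,
and by Remark \ref{rem:basic}~(2) and (3), $U\cap m$ is in $W$ and is
$0$-good there. This proves the claim.

Now fix $\mu<\kappa$. By the claim, $W$ has a $\beta$-iterable cardinal
between $\mu$ and $j_\lambda(\kappa)$. Since $j_\lambda$ fixes $\mu$ and
$\beta$, the model $M$ has a $\beta$-iterable cardinal $\bar\kappa$
between $\mu$ and $\kappa$. As $V_\kappa\subseteq M$, the ordinal
$\bar\kappa$ is a cardinal and all its subsets are in $M$. The iterated
ultrapowers that $M$ computes for its witnesses are the true ones, so
$\bar\kappa$ is $\beta$-iterable.
\end{proof}

In particular, for $\beta<\alpha\leq\omega_1$, the least
$\beta$-iterable cardinal is not $\alpha$-iterable. Moreover, if
$\kappa$ is $\alpha$-iterable, then $V_\kappa$ is a model of ZFC with a
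proper class of $\beta$-iterable cardinals. So the hierarchy is strict
in consistency strength as well.

\end{document}
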